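\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Derived}{\mathsf{D}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cell}{\mathrm{Cell}}
\newcommand{\Espec}{\mathbf{E}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The colocalization spectral sequence from a single tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
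A hereditary torsion class of modules over the homotopy ring of an
$\sphere$-algebra $R$ determines two notions of colocalization, one for
$R$-modules and one for complexes of $\pi_*R$-modules. Shamir related the two
by a spectral sequence. We give a short proof of his theorem, using a tower in
which the image of each map on homotopy groups is the torsion submodule of its
target. This property yields both the $\Espec^2$-term and the abutment. It
also gives convergence for every bounded-above module over a connective
$\sphere$-algebra, with no finiteness assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Given a full subcategory $\mathsf{C}$ of some category, a
\emph{colocalization} of an object $X$ is a map $C\to X$, with
$C\in\mathsf{C}$, through which every map from an object of $\mathsf{C}$ to
$X$ factors uniquely. It is determined up to unique isomorphism over $X$.

We are concerned with two instances. Fix an $\sphere$-algebra or a dga $R$,
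not necessarily commutative. Fix also a \emph{hereditary torsion class} $\tc$:
a class of graded left $\pi_*R$-modules closed under shifts, subquotients,
extensions and direct sums. Call an $R$-module \emph{torsion} if its homotopy
lies in $\tc$, and call a complex of $\pi_*R$-modules \emph{torsion} if all
its cohomology modules do. Colocalization with respect to the torsion objects
is written $\cell^R_\tc$ in the derived category of $R$, and
$\cell^{\pi_*R}_\tc$ in the derived category of homologically bounded-above
complexes of $\pi_*R$-modules. The problem is to compute the first from the
second.

When $R$ is commutative and $\tc$ is defined by a finitely generated ideal,
this is done by the local-cohomology spectral sequence of
Greenlees~\cite{Greenlees} and Greenlees--May~\cite{GreenleesMay}; see
also~\cite{DGI}. The general answer is the following theorem of
Shamir~\cite[Theorem~1]{Shamir}, which we reprove.

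\begin{mainthm}
\label{thm:main}
Every $R$-module $M$ has a spectral sequence with
\[ \Espec^2_{p,q}=H^{-p}(\cell^{\pi_*R}_\tc\pi_*M)_q . \]
If $H^s(\cell^{\pi_*R}_\tc\pi_*M)=0$ for all large $s$, then it converges
strongly to $\pi_{p+q}(\cell^R_\tc M)$.
\end{mainthm}

The proof in~\cite{Shamir} starts from a double-dual formula for algebraic
nullification, which is the main theorem of~\cite{ShamirTorsion}. It forms the
corresponding double dual over an endomorphism $\sphere$-algebra and applies
the Ext spectral sequence of~\cite{EKMM}. It then examines the tower
underlying that spectral sequence in order to build a second one, whose
convergence follows from a theorem of Boardman~\cite{Boardman}.

None of these steps is needed here. We map $M$ to an $R$-module with
torsion-free injective homotopy, killing exactly the torsion in $\pi_*M$, take
the fibre, and repeat. The resulting tower
$M=X_0\leftarrow X_1\leftarrow\cdots$ satisfies
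\[ (*)\qquad \im(\pi_*X_{s+1}\to\pi_*X_s)
   =\text{the torsion submodule of }\pi_*X_s . \]
These images are the terms of the derived exact couple, so that couple
consists of torsion modules. Hence the $\Espec^1$-term is a torsion complex,
and if the images stabilize then the homotopy limit of the tower is torsion as
well. These two objects are the two colocalizations, whose existence is thus
part of the conclusion.

The ingredients have earlier sources. Alternately dividing by torsion and
taking an injective hull is the algebraic construction
of~\cite[Section~3]{ShamirTorsion}, which generalizes Benson's squeezed
resolutions~\cite{Benson}. The tower is an Adams resolution, dual to those
in~\cite{Christensen}, and the use of such towers to reach a localization is
familiar from~\cite{Bousfield} and~\cite{Meyer}. Hovey and
Strickland~\cite{HoveyStrickland} obtain a local-cohomology spectral sequence
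by realizing an injective resolution. Closest to our approach
is~\cite[Remark~6.4]{Shamir}, which asserts without proof that the algebraic
complex of torsion-free injectives could be lifted directly to a filtration.
What we add is that, because of $(*)$, no complex has to be constructed in
advance or lifted, and one exact sequence controls both the $\Espec^2$-term
and convergence.

A few more lines give a second convergence result. Convergence was proved
in~\cite[Theorem~3]{Shamir} under the further assumptions that $R$ is an
augmented algebra over a field, that $\pi_*R$ is left Noetherian and that
$\tc$ is defined by the augmentation ideal.

\begin{mainthm}
\label{thm:connective}
Suppose that $\pi_nR=0$ for $n<0$ and that $\pi_nM=0$ for all large $n$. Then,
for any hereditary torsion class $\tc$, the spectral sequence of
Theorem~\ref{thm:main} converges strongly to $\pi_{p+q}(\cell^R_\tc M)$.
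\end{mainthm}

\subsection*{Organization of this paper}

Section~\ref{sec:injectives} proves two standard facts about torsion-free
injectives. The tower is built in Section~\ref{sec:construction}, where its
$\Espec^2$-term is identified, and Section~\ref{sec:proofs} treats
convergence. Section~\ref{sec:universality}, on which the theorems do not
depend, shows that the spectral sequence agrees with Shamir's.

\subsection*{Setting, conventions and notation}

All modules are left modules. Maps in the derived category $\Derived(R)$ are
denoted $[X,Y]$. Modules over $\pi_*R$ are graded, and $\hom$ denotes their
maps of degree zero. Complexes are indexed cohomologically. For a
$\pi_*R$-module $\cM$ we write $t(\cM)$ for the largest submodule lying in
$\tc$, and we call $\cM$ \emph{torsion-free} if $t(\cM)=0$. Closure under
extensions makes $\cM/t(\cM)$ torsion-free.

The differentials of a spectral sequence have the form
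$\Espec^r_{p,q}\to\Espec^r_{p-r,q+r-1}$. We establish strong convergence by
showing that each $\Espec^r_{p,q}$ is constant for large $r$, and that the
stable values with $p+q=n$ are the quotients of a finite filtration of the
$n$th group of the abutment.

Besides textbook homological algebra~\cite{Weibel}, we use only Brown
representability~\cite[Theorem~3.1]{Neeman}: a contravariant cohomological
functor on a compactly generated triangulated category, such as $\Derived(R)$,
is representable if it takes coproducts to products.

\section{Torsion-free injectives}
\label{sec:injectives}

\begin{lemma}
\label{lem:step}
Every $R$-module $X$ admits a map $j\colon X\to I$ such that
\begin{enumerate}
\item $\pi_*I$ is an injective hull of $\pi_*X/t(\pi_*X)$, and $\pi_*j$ is the
canonical map;
\item $\pi_*\colon[Y,I]\to\hom(\pi_*Y,\pi_*I)$ is bijective for every $Y$.
\end{enumerate}
The module $\pi_*I$ is torsion-free, and $[Y,\Sigma^nI]=0$ for all $n$ when
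$Y$ is torsion.
\end{lemma}

\begin{proof}
Let $\cI$ be the injective hull. The functor $\hom(\pi_*(-),\cI)$ is
cohomological and takes coproducts to products, so it is represented by an
$R$-module $I$ and a universal map $\pi_*I\to\cI$. Evaluating at the modules
$\Sigma^nR$ shows that this map is an isomorphism. This proves (2), and (2)
provides $j$. The submodule $t(\cI)$ meets the essential submodule
$\pi_*X/t(\pi_*X)$ trivially, so it is zero. The last assertion now follows
from (2).
\end{proof}

\begin{lemma}
\label{lem:null}
Let $\cJ$ be a complex of torsion-free injective modules with $\cJ^s=0$ for
$s\ll0$. In the derived category of $\pi_*R$, every map from a torsion complex
$\cY$ to $\cJ$ is zero.
\end{lemma}

\begin{proof}
A map to such a complex of injectives is represented by a chain map
$f$~\cite[10.4.7]{Weibel}. We construct a null-homotopy
$h^s\colon\cY^s\to\cJ^{s-1}$ by induction, starting with $h^s=0$ for $s\ll0$.
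Suppose $f^{s-1}=dh^{s-1}+h^sd$. Then $f^s-dh^s$ vanishes on boundaries. It
therefore vanishes on cycles, because $H^s(\cY)$ is torsion and $\cJ^s$ is
torsion-free. Since $\cJ^s$ is injective, $f^s-dh^s=h^{s+1}d$ for some
$h^{s+1}$.
\end{proof}

\section{Construction of the spectral sequence}
\label{sec:construction}

\begin{construction}
\label{con:tower}
Given an $R$-module $M$, we define distinguished triangles
\[ F_s\xrightarrow{\ k\ }X_s\xrightarrow{\ i\ }X_{s-1}
   \xrightarrow{\ j\ }\Sigma F_s \qquad (s\in\mathbb{Z}). \]
Put $F_s=X_s=0$ for $s<0$, and $F_0=X_0=M$ with $k$ the identity. For
$s\geq1$, let $j\colon X_{s-1}\to\Sigma F_s$ be the map given by
Lemma~\ref{lem:step}, and complete it to a triangle.
\end{construction}

The homotopy groups of these triangles form an exact
couple~\cite[5.9]{Weibel}. Its spectral sequence, with
$\Espec^1_{-s,q}=\pi_{q-s}F_s$, is the one we want. The $\Espec^1$-term is the
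complex
\[ \cK=(\pi_*M\to\cK^1\to\cK^2\to\cdots),\qquad \cK^s=\pi_*\Sigma^sF_s, \]
with differential induced by $jk$. Thus $\Espec^2_{p,q}=H^{-p}(\cK)_q$.

Let $\cU_s$ be the image of $i\colon\pi_*X_{s+1}\to\pi_*X_s$. The derived
couple consists of the following exact sequences of $\pi_*R$-modules, in which
we suppress degree shifts; the map $i$ has degree zero.
\begin{equation}
\label{eq:derived}
\cU_{s-2}\longrightarrow H^s(\cK)\longrightarrow\cU_s
\xrightarrow{\ i\ }\cU_{s-1}\longrightarrow H^{s+1}(\cK).
\end{equation}
The image of $i$ is the kernel of $j$, so our choice of $j$ gives $(*)$:
\begin{equation}
\label{eq:key}
\cU_s=t(\pi_*X_s).
\end{equation}

\begin{lemma}
\label{lem:E2}
The projection $\cK\to\cK^0=\pi_*M$ is a colocalization. That is,
$\cK\simeq\cell^{\pi_*R}_\tc\pi_*M$.
\end{lemma}

\begin{proof}
By~\eqref{eq:key}, both neighbours of $H^s(\cK)$ in~\eqref{eq:derived} are
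torsion, so $\cK$ is a torsion complex. The projection is surjective, and its
kernel $\cK^{\geq1}$ consists of torsion-free injectives. By
Lemma~\ref{lem:null}, a torsion complex has no nonzero maps to $\cK^{\geq1}$
or to its suspension. So the projection induces a bijection on maps from any
torsion complex.
\end{proof}

\begin{remark}
One may also define $\cell^{\pi_*R}_\tc$ using the localizing subcategory
generated by $\tc$ in the unbounded derived category, as
in~\cite[Section~3]{Shamir}. This gives the same complex $\cK$. Indeed, that
subcategory consists of torsion complexes, Lemma~\ref{lem:null} places no
bound on $\cY$, and $\cK$ lies in the subcategory because it is the homotopy
colimit of its truncations $\tau^{\leq n}\cK$.
\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:connective}}
\label{sec:proofs}

Let $C$ be the homotopy limit of the tower, that is, the fibre of
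$1-i\colon\prod_sX_s\to\prod_sX_s$. Applying $[Y,-]$ gives the Milnor sequence
\begin{equation}
\label{eq:milnor}
0\to{\lim_s}^1[\Sigma Y,X_s]\to[Y,C]\to\lim_s[Y,X_s]\to0 .
\end{equation}

\begin{lemma}
\label{lem:limit}
If $C$ is torsion, then $C\to X_0=M$ is a colocalization. That is,
$C\simeq\cell^R_\tc M$.
\end{lemma}

\begin{proof}
Let $Y$ be torsion. By Lemma~\ref{lem:step}, the map $[Y,X_s]\to[Y,X_{s-1}]$
is bijective for $s\geq1$, and likewise for $\Sigma Y$.
So~\eqref{eq:milnor} gives $[Y,C]\cong[Y,M]$.
\end{proof}

The next lemma is the usual convergence argument for a tower whose images
stabilize.

\begin{lemma}
\label{lem:convergence}
Suppose that, in each degree, $\cU_s\to\cU_{s-1}$ is bijective for all large
$s$. Then $\pi_*C\cong\lim_s\cU_s$, and the spectral sequence converges
strongly to $\pi_*C$.
\end{lemma}

\begin{proof}
The towers $\{\pi_*X_s\}$ and $\{\cU_s\}$ are interleaved, so they have the
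same $\lim$ and $\lim^1$. The second is eventually constant in each degree.
Hence~\eqref{eq:milnor}, with $Y=\Sigma^nR$, gives $\pi_*C\cong\lim_s\cU_s$.
In particular $\pi_nC$ maps isomorphically onto $(\cU_s)_n$ for large $s$. So
the subgroups
\[ \Phi^s=\ker(\pi_nC\to\pi_nX_{s-1}) \]
form a finite filtration, running from $\Phi^0=\pi_nC$ to zero.

For any exact couple, $\Espec^r=k^{-1}(\im i^{r-1})/j(\ker i^{r-1})$. If $r>s$
then $X_{s-r}=0$, so in column $-s$ the denominator is $\im j=\ker k$.
Therefore $k$ induces an isomorphism
\[ \Espec^r_{-s,n+s}\cong
   \im(\pi_nX_{s+r-1}\to\pi_nX_s)\cap\ker(\pi_nX_s\to\pi_nX_{s-1}). \]
For large $r$ the image on the right is that of
$(\cU_{s+r-2})_n\cong\pi_nC$. The intersection is then the image of $\Phi^s$
in $\pi_nX_s$, which is $\Phi^s/\Phi^{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:E2} identifies the $\Espec^2$-term. Suppose that $H^s(\cK)=0$
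for $s>m$. By~\eqref{eq:derived}, the map $\cU_s\to\cU_{s-1}$ is an
isomorphism for $s>m$. By Lemma~\ref{lem:convergence}, the spectral sequence
converges strongly to $\pi_*C\cong\cU_m$. This module is torsion
by~\eqref{eq:key}, so $C\simeq\cell^R_\tc M$ by Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connective}]
Since $R$ is connective, the part $\cM_{\geq n}$ of a $\pi_*R$-module $\cM$ in
degrees at least $n$ is a submodule. In particular, if $\cM_{\geq n}=0$ then
the same holds for every essential extension of $\cM$.

Choose $b$ with $(\pi_*M)_{\geq b}=0$. We show by induction on $s\geq0$ that
$(\pi_*X_s)_{\geq b-s}$ is torsion. This is clear for $s=0$. If it holds for
$s$, then $\pi_*X_s/t(\pi_*X_s)$ vanishes in degrees $\geq b-s$, and so does
its injective hull $\pi_*\Sigma F_{s+1}$. Thus $\pi_nF_{s+1}=0$ for
$n\geq b-s-1$, and $i$ induces an isomorphism
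\[ (\pi_*X_{s+1})_{\geq b-s-1}\cong(\cU_s)_{\geq b-s-1}. \]
The right side is torsion, which completes the induction.

By~\eqref{eq:key} the left side equals $(\cU_{s+1})_{\geq b-s-1}$, so
$\cU_{s+1}\to\cU_s$ is bijective in degrees $\geq b-s-1$. Hence
Lemma~\ref{lem:convergence} applies, and for each $n$ it gives
$(\pi_*C)_{\geq n}\cong(\cU_s)_{\geq n}$ when $s$ is large. So $\pi_*C$ is a
union of torsion submodules and is therefore torsion. Now apply
Lemma~\ref{lem:limit}.
\end{proof}

\section{Universality of the spectral sequence}
\label{sec:universality}

We finish with a counterpart of~\cite[Theorem~8.2]{Shamir}. As there, the
method is to build a map of towers one stage at a time.

\begin{proposition}
\label{pro:universal}
Let $F'_s\to X'_s\to X'_{s-1}\xrightarrow{j'}\Sigma F'_s$ be distinguished
triangles that agree with those of Construction~\ref{con:tower} for $s\leq0$,
and let $\cK'$ be the $\Espec^1$-term of their spectral sequence. If the
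projection $\cK'\to\pi_*M$ is a colocalization, then the two spectral
sequences are isomorphic from $\Espec^2$ onwards.
\end{proposition}

\begin{proof}
Let $\cU'_s$ be the image of $\pi_*X'_{s+1}\to\pi_*X'_s$. The exact sequences
$H^s(\cK')\to\cU'_s\to\cU'_{s-1}$ show, by induction, that every $\cU'_s$ is
torsion.

Let $f_0$ be the identity of $M$, and suppose that $f_s\colon X'_s\to X_s$ has
been defined. The map $\pi_*(jf_s)$ has torsion-free target, so it vanishes on
$\cU'_s=\ker\pi_*j'$. That target is also injective, so $\pi_*(jf_s)$ factors
through $\pi_*j'$. By Lemma~\ref{lem:step}(2), $jf_s=gj'$ for some
$g\colon\Sigma F'_{s+1}\to\Sigma F_{s+1}$. Completing $(f_s,g)$ to a map of
triangles defines $f_{s+1}$.

We obtain a map of exact couples. On $\Espec^1$ it is a map $\cK'\to\cK$ over
$\pi_*M$ between two colocalizations, and hence a quasi-isomorphism.
\end{proof}

In particular, from $\Espec^2$ onwards the spectral sequence does not depend
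on the choices made in Construction~\ref{con:tower}. The spectral sequence
of~\cite[Corollary~6.7]{Shamir} comes from a tower
$C^0\leftarrow C^1\leftarrow\cdots$ with $C^0/C^1\simeq M$, and its
$\Espec^1$-term is a colocalization of $\pi_*M$. The cofibres
$X'_s=C^0/C^{s+1}$ define the same spectral sequence, so
Proposition~\ref{pro:universal} identifies it with the one constructed here.

\end{document}
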